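\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title[A two-sided entropic uncertainty principle]{A Two-sided Entropic Uncertainty Principle and an Inverse Theorem for Metaplectic Flows}
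\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the deficit in the time-averaged entropic uncertainty principle for Schr\"odinger evolutions with positive definite quadratic Hamiltonians. The mean entropy of a solution exceeds that of the ground state by an amount comparable to the Wehrl entropy deficit of the initial datum. The comparison holds for small and large deficits alike, and its constants do not depend on the dimension. For the harmonic oscillator they are absolute, and the result carries over to the free particle and to the uniform magnetic potential. The upper bound is an equality for every Gaussian. The lower bound fails if only position and momentum are observed, and it can fail for indefinite Hamiltonians.

We deduce a dimension-free inverse theorem: a function with averaged deficit $\cD$ is, up to any fixed error in $L^2$, a sum of $e^{O(1+\cD)}$ Gaussian wave packets multiplied by polynomials of degree $O(1+\cD)$.
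\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two entropies and two lower bounds}
Let $h(p)=-\int p\ln p$ be the differential entropy of a probability density $p$, and let $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\rmd x$. There are two classical ways of expressing the uncertainty principle through $h$. The Gaussian $\phi(x)=2^{n/4}e^{-\pi|x|^2}$ is extremal for both.

\medskip\noindent
\textbf{Position and momentum.}
The first inequality is due to Beckner \cite{Beckner} and to Bia{\l}ynicki-Birula and Mycielski \cite{BM}.

\begin{theorem*}[Entropic uncertainty principle]
If $f\in\cS(\R^n)$ and $\|f\|_2=1$, then
\begin{equation}\label{eq:Beckner}
h(|f|^2)+h(|\widehat f|^2)\geq n(1-\ln2).
\end{equation}
\end{theorem*}

Let $\mathcal F_t$ be the fractional Fourier transform, that is, the propagator of the harmonic oscillator. Applying \eqref{eq:Beckner} to $\mathcal F_tf$ and averaging in $t$ gives
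\begin{equation}\label{eq:defD}
\cD[f]:=\frac1\pi\int_0^\pi h(|\mathcal F_tf|^2)\,\rmd t-\frac n2(1-\ln 2)\geq0 .
\end{equation}
This is the tomographic form of the uncertainty principle, see \cite{DFMM,MM}.

\medskip\noindent
\textbf{Phase space.}
The second inequality was conjectured by Wehrl and proved by Lieb \cite{Lieb}. Write $\rho(z)$ for the time-frequency shift by $z\in\R^{2n}$, and $V_\phi f(z)=\langle f,\rho(z)\phi\rangle$.

\begin{theorem*}[Wehrl entropy bound]
If $f\in\cS(\R^n)$ and $\|f\|_2=1$, then
\begin{equation}\label{eq:defW}
\cW[f]:=h(|V_\phi f|^2)-n\geq0 .
\end{equation}
\end{theorem*}

The deficit $\cW[f]$ has a direct meaning: $e^{\cW[f]}$ is the effective number of phase-space cells occupied by $f$. It vanishes only on coherent states \cite{Carlen}, and stability estimates are given in \cite{FNT,GO}.

\medskip\noindent
\textbf{The meaning of the deficit.}
It is much less clear what the deficit in \eqref{eq:Beckner} measures. Stability of \eqref{eq:Beckner} is discussed in \cite{Kim} and raised as a question in \cite{Massoulie}. The model results are Christ's sharpened Hausdorff-Young inequality \cite{Christ} and the dimension-free stability of the logarithmic Sobolev inequality \cite{DEFFL}. Such theorems bound an $L^p$-distance to the extremisers, so they carry no information once the deficit exceeds a constant. The bounds \eqref{eq:Beckner} and \eqref{eq:defW} are compared in \cite{FHM}.

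The difficulty with large deficits is interference. A superposition of many wave packets can concentrate on a set much smaller than the union of their supports, and it can do so in position and in momentum at once.

\begin{example}\label{ex:comb}
Let $f_\epsilon$ be the $L^2(\R)$-normalisation of the comb $\sum_{k\in\mathbb Z}e^{-\pi\epsilon^2k^2}e^{-\pi(x-k)^2/\epsilon^2}$ of \cite{GKP}. As $\epsilon\to0$, the deficit of $f_\epsilon$ in \eqref{eq:Beckner} stays bounded. Yet its correlation with every Gaussian tends to zero uniformly, and $\cW[f_\epsilon]\to\infty$. See Appendix~\ref{app}.
\end{example}

We show that an elliptic Schr\"odinger evolution cannot sustain interference of this strength over time, in any dimension.

\subsection{Quadratic Hamiltonians}
Let $a$ be a real quadratic form on $\R^{2n}$, with Weyl quantization $a^{\mathrm w}$. The equation
\begin{equation}\label{eq:Schro}
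\tfrac{i}{2\pi}\partial_tu=a^{\mathrm w}u,\qquad u(0,\cdot)=f,
\end{equation}
is solved by the metaplectic operators $\widehat S_t=e^{-2\pi ita^{\mathrm w}}$. Giacchi, Oliveira and Tierney \cite{GOT} found the optimal lower bound for $h(|f|^2)+h(|\widehat Sf|^2)$ for every metaplectic operator $\widehat S$, with a corrective term for the non-dispersive directions, and applied it to \eqref{eq:Schro}. A sharp bound for four metaplectic operators on the line appears in \cite{HLY}. These results are derived from \eqref{eq:Beckner} and identify the least possible entropy. Here we ask how much entropy a \emph{given} solution has.

Suppose that $a$ is positive definite. It then has frequencies (symplectic eigenvalues) $0<\omega_1\leq\dots\leq\omega_n$ and a normalised Gaussian ground state $\phi_a$. For $\|f\|_2=1$ we put
\[
\cD_a[f]=\lim_{T\to\infty}\frac1T\int_0^Th(|\widehat S_tf|^2)\,\rmd t-h(|\phi_a|^2),\qquad
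\cW_a[f]=h(|V_{\phi_a}f|^2)-n .
\]
The limit exists because the integrand is quasi-periodic. For $a(z)=|z|^2/2$ these are the quantities \eqref{eq:defD} and \eqref{eq:defW}.

\subsection{Present contributions}
The paper contains:
\begin{itemize}
\item a two-sided comparison between $\cD_a$ and $\cW_a$, uniform in the dimension,
\item an inverse theorem describing the functions with a given deficit,
\item two-sided entropy estimates for the evolutions considered in \cite{GOT}.
\end{itemize}

\medskip\noindent
\textbf{The two-sided uncertainty principle.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n\geq1$, let $a$ be a positive definite quadratic form on $\R^{2n}$, and let $\kappa=\omega_n/\omega_1$. Then, for every $f\in\cS(\R^n)$ with $\|f\|_2=1$,
\begin{equation}\label{eq:main}
c\,\kappa^{-14}\,\cW_a[f]\leq\cD_a[f]\leq\cW_a[f].
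\end{equation}
In particular,
\begin{equation}\label{eq:mainiso}
c\,\big(h(|V_\phi f|^2)-n\big)\leq\frac1\pi\int_0^\pi h(|\mathcal F_tf|^2)\,\rmd t-\frac n2(1-\ln2)\leq h(|V_\phi f|^2)-n .
\end{equation}
The upper bounds are equalities for every complex Gaussian $f$.
\end{theorem}

Thus the uncertainty principles \eqref{eq:defD} and \eqref{eq:defW} have the same deficit up to an absolute factor. The lower bound is the substantial half. Like decoupling for the paraboloid \cite{BD}, it limits the constructive interference of wave packets in space-time. Its distinctive features are that it has no additive error, no loss depending on the frequency size of $f$, and no dependence on $n$. Ellipticity cannot be dropped from the hypotheses.

\begin{example}\label{ex:indefinite}
Let $n=2$ and $a=\frac12(x_1^2+\xi_1^2-x_2^2-\xi_2^2)$. For $0<\lambda<1$, the Gaussian with Bargmann transform $(1-\lambda^2)^{1/2}e^{\lambda\zeta_1\zeta_2}$ is a stationary solution of \eqref{eq:Schro}. Its entropy equals $h(\phi^2)$ at all times, whereas its Wehrl deficit $-\ln(1-\lambda^2)$ is unbounded. See Appendix~\ref{app}.
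\end{example}

\begin{remark}
We do not determine the best $c$, and we do not know whether some dependence on $\kappa$ is necessary. If the frequencies are rationally independent, then $\kappa$ may be replaced by $1$, see Remark~\ref{rem:generic}. Theorem~\ref{thm:main} concerns the entropic endpoint of the Strichartz estimates. It does not settle whether Gaussians maximise those estimates, a problem for which we refer to \cite{GNO}.
\end{remark}

\medskip\noindent
\textbf{An inverse theorem.}
Let $\Pi_k$ be the orthogonal projection onto the Hermite functions of degree $k$.

\begin{theorem}\label{thm:inverse}
There is an absolute constant $C$ such that the following hold for every $n\geq1$ and every $f\in\cS(\R^n)$ with $\|f\|_2=1$.
\begin{enumerate}[(i)]
\item We have
\[
\sup_{z\in\R^{2n}}\ \sum_{k\geq0}\Big(\frac23\Big)^k\|\Pi_k\rho(z)f\|_2^2\ \geq\ e^{-8\cW[f]}\ \geq\ e^{-C\cD[f]}.
\]
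\item For every $0<\varepsilon<1$ there are points $z_1,\dots,z_L\in\R^{2n}$ and polynomials $p_1,\dots,p_L$ with
\[
\Big\|f-\sum_{j=1}^L\rho(z_j)(p_j\phi)\Big\|_2\leq\varepsilon,\qquad
\ln L\leq C\,\frac{1+\cD[f]}{\varepsilon^2},\qquad \deg p_j\leq C\,\frac{1+\cD[f]}{\varepsilon^4}.
\]
\end{enumerate}
\end{theorem}

For small deficits, (i) gives the quadratic stability estimate $1-\|V_\phi f\|_\infty^2\leq3C\,\cD[f]$. For large deficits, the polynomials cannot be dispensed with. Indeed, the function with Bargmann transform $(6n)^{-1/2}\sum_j\zeta_j^3$ has $\cD\leq\cW\leq3$, but $\|V_\phi f\|_\infty\to0$ as $n\to\infty$.

\medskip\noindent
\textbf{The method.}
We place the position density and $|V_\phi f|^2$ in a two-parameter family of probability measures. These describe simultaneous noisy observations of position and momentum. If $Q=(Q_{jk})_{j,k=1,2}$ is the block Hessian of their log-density, then $\cD_a$ is essentially an integral of $\|Q_{12}\|^2$, while $\cW_a$ is governed by $Q_{22}$.

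Two facts about the diagonal blocks are in tension when the deficit is small. Differentiating twice in time shows that $\tr(Q_{11}Q_{22})$ is nonnegative on average, up to the deficit. Holomorphy shows that $Q_{11}+Q_{22}$ is a nonnegative matrix of small trace, which suggests $Q_{11}\approx-Q_{22}$. Together these force $Q_{22}$ to be small, unless it has very large eigenvalues. We exclude those with an approximate Cauchy functional equation.

Several ingredients are borrowed. The entropy calculus is that of the F\"ollmer process and of stochastic localisation \cite{Lehec,Eldan}, which was applied to stability problems in \cite{ELS,EM}. The use of two Brownian motions with complementary running times is close to Janson's proof of complex hypercontractivity \cite{Janson}, and the role of holomorphy goes back to Carlen \cite{Carlen}. The functional equation is the one behind the Kac-Bernstein theorem, and we analyse it through Hermite expansions, as Brown \cite{Brown} and Barron \cite{Barron} did for the central limit theorem.

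\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:prelim} introduces the family of measures. Section~\ref{sec:deficits} gives formulae for both deficits and proves the upper bound in Theorem~\ref{thm:main}. Large eigenvalues are treated in Section~\ref{sec:eigen}, and the lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:inverse} proves Theorem~\ref{thm:inverse}, and Section~\ref{sec:appl} contains the applications. The examples are computed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$ for an absolute constant $C$. For matrices, $\|\cdot\|$ is the Hilbert-Schmidt norm, $\|\cdot\|_{\mathrm{op}}$ is the operator norm, and $\preceq$ is the order of quadratic forms. The positive part of a symmetric matrix $X$ is $(X)^+$. The centred Gaussian measure with covariance $T\succeq0$ is $\gamma_T$, and $\Delta_T=\sum T_{jk}\partial_j\partial_k$.

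We identify $y=(y_1,y_2)\in\R^n\times\R^n$ with $\zeta=y_1+iy_2\in\C^n$, and let $J$ be the real matrix of multiplication by $i$. The four $n\times n$ blocks of a $2n\times2n$ matrix $T$ are written $T_{11},T_{12},T_{21},T_{22}$. A symmetric $T$ splits as $T_++T_-$, where $T_\pm=\frac12(T\pm J^\top TJ)$. The part $T_-$ anticommutes with $J$ and is encoded by the complex symmetric matrix
\[
\sigma(T)=T_{11}-T_{22}+i(T_{12}+T_{21}),\qquad\text{for which}\qquad
\Delta_{T_-}=\sigma\partial_\zeta\cdot\partial_\zeta+\bar\sigma\partial_{\bar\zeta}\cdot\partial_{\bar\zeta}.
\]
If $R$ is the real matrix of a unitary $U$, then $\sigma(RTR^\top)=U\sigma(T)U^\top$.

\subsection{The Bargmann transform and two reductions}\label{sec:reductions}
We refer to \cite{Folland} for the facts in this subsection. If $f$ has Hermite coefficients $f_\alpha$, its Bargmann transform is $\Phi(\zeta)=\sum f_\alpha\zeta^\alpha/\sqrt{\alpha!}$. The map $f\mapsto\Phi$ is unitary onto the Fock space of entire functions in $L^2(\gamma_{I/2})$, and
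\begin{equation}\label{eq:Bargmann}
f(x)=\phi(x)\,\big(e^{-\frac12\partial_\zeta\cdot\partial_\zeta}\Phi\big)(2\sqrt\pi x),\qquad
|V_\phi f(x,\xi)|^2=|\Phi(\zeta)|^2e^{-|\zeta|^2},\quad\zeta=\sqrt\pi(x-i\xi).
\end{equation}

We first normalise the Hamiltonian. By Williamson's theorem, $a$ is diagonalised by a symplectic matrix. We factor this matrix as $OS$, where $O$ is orthogonal and symplectic and the upper-right block of $S$ vanishes. The operator $\widehat S$ is a linear change of variables times a chirp, so it changes every entropy $h(|f|^2)$ by the same constant. Applying it to both $f$ and $\phi_a$ preserves $h(|V_{\phi_a}f|^2)$. After conjugating by $\widehat S$, and rescaling and reversing time, we may therefore assume that $\phi_a=\phi$ and that the evolution is, up to a phase,
\begin{equation}\label{eq:flow}
\Phi^t(\zeta)=\Phi(e^{it\omega}\zeta),\qquad \omega=\omega^*,\quad I\preceq\omega\preceq\kappa I .
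\end{equation}
Let $R_t$ be the real matrix of $e^{it\omega}$. Write $\omega=\Omega+i\Omega'$ with $\Omega,\Omega'$ real. Then $I\preceq\Omega\preceq\kappa I$ and $\|\Omega'\|_{\mathrm{op}}\leq\kappa$.

We denote the mean in $t$ by $\langle\cdot\rangle$. For continuous functions of $R_t$ it is the integral over the closure of $\{R_t\}$, a compact group. Every frequency of $e^{it\omega}\sigma e^{it\omega^\top}$ is positive, so
\begin{equation}\label{eq:isotropy}
\langle R_t^\top XR_t\rangle_{11}=\langle R_t^\top XR_t\rangle_{22}\qquad\text{for every fixed symmetric matrix }X .
\end{equation}

We next regularise the datum. Let $\Phi_0$ be a normalised Taylor polynomial of the Bargmann transform of $f$, and replace $\Phi$ by the $\C^2$-valued polynomial
\begin{equation}\label{eq:regular}
\Phi=\big(\sqrt\vartheta,\ \sqrt{1-\vartheta}\,\Phi_0\big),\qquad0<\vartheta<1 .
\end{equation}
Absolute values now denote Euclidean norms. Hermite expansions converge in $\cS(\R^n)$, and the flow \eqref{eq:flow} commutes with the harmonic oscillator. By dominated convergence, all the entropies above converge, uniformly in $t$, as the degree tends to infinity and $\vartheta\to0$. It therefore suffices to prove \eqref{eq:main} for data of the form \eqref{eq:regular}. We fix such a $\Phi$ and write $\cD,\cW$ for its two deficits.

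\begin{remark}\label{rem:generic}
If the frequencies are rationally independent, the closure of $\{e^{it\omega}\}$ contains the scalar unitaries. Then $\cD_a[f]=\langle\cD[\widehat S_tf]\rangle$, while $\cW[\widehat S_tf]$ is constant. In this case \eqref{eq:mainiso} gives \eqref{eq:main} with $\kappa$ replaced by $1$.
\end{remark}

\subsection{A family of probability measures}
Call a symmetric $2n\times2n$ matrix $T$ \emph{admissible} if $T\succeq0$ and $T_+\preceq I/2$. For such $T$ define
\[
F_T=e^{\frac12\Delta_{I/2-T}}|\Phi|^2,\qquad\PP_T=F_T\,\gamma_T,\qquad\cK(T)=\int F_T\ln F_T\,\rmd\gamma_T .
\]
The function $F_T$ is a polynomial in $y$ and $T$. We write $\E_T$ for integration against $\PP_T$, and
\[
g=(g_1,g_2)=\nabla\ln F_T,\qquad Q=\nabla^2\ln F_T,\qquad M=Q_{11}+Q_{22},\qquad N=\nabla^2F_0(0).
\]

\begin{lemma}\label{lem:basic}
Let $T$ be admissible.
\begin{enumerate}[(i)]
\item $F_T\geq\vartheta$ and $\PP_T$ is a probability measure. Moreover $Q_+\succeq0$, and hence $M\succeq0$.
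\item $\E_T[g\otimes g+Q]=N$ and $\E_T[y\otimes y]=T+TNT$.
\item Along any smooth path of admissible matrices,
\[
\dot\cK=\tfrac12\,\E_T[\dot Tg\cdot g],\qquad \big(\E_T[g\otimes g]\big)^{\displaystyle\cdot}=\E_T[Q\dot TQ].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi_\sigma=e^{-\frac12\sigma\partial_\zeta\cdot\partial_\zeta}\Phi$ with $\sigma=\sigma(T)$. Then $e^{-\frac12\Delta_{T_-}}|\Phi|^2=|\Phi_\sigma|^2$, so
\[
F_T(\zeta)=\int|\Phi_\sigma(\zeta+\zeta')|^2\,\rmd\gamma_{I/2-T_+}(\zeta').
\]
This is at least $\vartheta$. It is the squared norm of a holomorphic function with values in a Hilbert space, so $\ln F_T$ is plurisubharmonic. That is, $Q_+\succeq0$. The identity $F_T*\gamma_T=F_0$ gives $\int F_T\,\rmd\gamma_T=F_0(0)=1$ and $\int\nabla^2F_T\,\rmd\gamma_T=N$. The formula for $\E_T[y\otimes y]$ follows by Gaussian integration by parts.

Differentiating an integral against $\gamma_T$ along a path $T(r)$ amounts to applying $\partial_r+\frac12\Delta_{\dot T}$ to the integrand. This is justified here, since $F_T\geq\vartheta$ makes all integrands smooth with polynomially bounded derivatives. The operator annihilates $F_T$ and $\nabla F_T$. By the chain rule, it maps $F_T\ln F_T$ to $\frac12F_T\,\dot Tg\cdot g$, and $F_T\,g\otimes g$ to $F_T\,Q\dot TQ$.
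\end{proof}

We shall mostly take $T=\diag(sI,vI)$, which is admissible when $s,v\geq0$ and $s+v\leq1$. We abbreviate this matrix to $(s,v)$.

The corresponding measures can be coupled. Fix an admissible $(s_0,v_0)$. Take independent Brownian motions $Y_1$ on $[0,s_0]$ and $Y_2$ on $[0,v_0]$, both in $\R^n$, and reweight their law by $F_{(s_0,v_0)}(Y_1(s_0),Y_2(v_0))$. We call the result the \emph{path space at $(s_0,v_0)$}. Let $\cG_{s,v}$ be generated by $Y_1|_{[0,s]}$ and $Y_2|_{[0,v]}$. Under Wiener measure, $F_{(s,v)}(Y_1(s),Y_2(v))$ and its gradient are martingales in $(s,v)$. The path space therefore has the following properties.
\begin{enumerate}[(P1)]
\item $(Y_1(s),Y_2(v))$ has law $\PP_{(s,v)}$. The vector $g(s,v)$, evaluated at this point, is a $\cG_{s,v}$-martingale.
\item Given their endpoints, $Y_1$ and $Y_2$ are independent Brownian bridges.
\item For fixed $s$, Girsanov's theorem and It\^o's formula give $\rmd Y_2=g_2\,\rmd v+\rmd W$ and $\rmd g_2=Q_{22}\,\rmd W$, where $W$ is a Brownian motion for the filtration $(\cG_{s,v})_v$.
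\end{enumerate}

\section{The two deficits}\label{sec:deficits}

\subsection{Integral formulae}
All the objects above can be formed for $\Phi^t$ in place of $\Phi$, and
\begin{equation}\label{eq:covariance}
F^t_T(y)=F_{R_tTR_t^\top}(R_ty).
\end{equation}
We write $\EE$ for the expectation associated with $\Phi^t$, followed by the mean in $t$. On the triangle
\[
\triangle=\{(s,v):0\leq v\leq s,\ s+v\leq1\}
\]
define
\[
K(s,v)=\langle\cK^t(s,v)\rangle,\qquad e_j(s,v)=\EE|g_j(s,v)|^2,\qquad\nu=\tfrac12\tr N .
\]
Lemma~\ref{lem:basic} gives $\partial_sK=e_1/2$, $\partial_vK=e_2/2$ and
\begin{equation}\label{eq:derivatives}
\begin{gathered}
\partial_se_1=\EE\|Q_{11}\|^2,\qquad\partial_ve_2=\EE\|Q_{22}\|^2,\qquad\partial_ve_1=\partial_se_2=\EE\|Q_{12}\|^2,\\
e_1+e_2+\EE\tr M=2\nu .
\end{gathered}
\end{equation}
For $0\leq v\leq\frac12$ we introduce four nonnegative functions:
\begin{align*}
m(v)&=\EE\tr M(v,v),&\mu(v)&=\EE\tr M(1-v,v),\\
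\alpha(v)&=e_1(v,v)-e_1(v,0),&\beta(v)&=e_2(1-v,v)-e_2(v,v).
\end{align*}
The function $m$ is nonincreasing. By \eqref{eq:isotropy} and \eqref{eq:covariance},
\begin{equation}\label{eq:diagonal}
e_1(v,v)=e_2(v,v)=\nu-\tfrac12m(v).
\end{equation}

\begin{proposition}\label{prop:deficits}
We have
\[
\cW=\frac12\int_0^{1/2}m,\qquad\cD=\int_0^{1/2}\Big(\beta+\frac\mu2\Big),\qquad
\int_0^{1/2}\alpha\leq\iint_\triangle\EE\|Q_{12}\|^2=\int_0^{1/2}\beta\leq\cD .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Bargmann}, $\PP_{(1/2,1/2)}$ and $\PP_{(1,0)}$ are rescalings of $|V_\phi f|^2$ and $|f|^2$. More precisely,
\[
h(|V_\phi f|^2)=\E_{(1/2,1/2)}|y|^2-\cK(\tfrac12,\tfrac12),\qquad
h(|f|^2)-h(\phi^2)=\tfrac12\big(\E_{(1,0)}|y_1|^2-n\big)-\cK(1,0).
\]
Using Lemma~\ref{lem:basic}(ii), and \eqref{eq:isotropy} with $X=N$, we obtain
\begin{equation}\label{eq:DWK}
\cW=\frac\nu2-K(\tfrac12,\tfrac12),\qquad\cD=\frac\nu2-K(1,0).
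\end{equation}
By \eqref{eq:diagonal}, $K(v,v)=\nu v-\frac12\int_0^vm$, which proves the first formula. On the side $s+v=1$ we have $(e_1-e_2)(1-v,v)=m(v)-\mu(v)-2\beta(v)$. Hence
\[
K(1,0)-K(\tfrac12,\tfrac12)=\frac12\int_0^{1/2}(m-\mu-2\beta),
\]
which proves the second. The last assertion follows from \eqref{eq:derivatives}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
For $\operatorname{Im}z\geq0$, let $T(z)$ be determined by $T(z)_+=I/2$ and $\sigma(T(z))=e^{iz\omega}e^{iz\omega^\top}$. It is admissible because $\|\sigma\|_{\mathrm{op}}\leq1$. For real $t$ we have $T(t)=R_t\diag(I,0)R_t^\top$, and $T(z)\to I/2$ uniformly as $\operatorname{Im}z\to\infty$.

The entries of $T(z)$ are harmonic, and its two partial derivatives are of the form $B$ and $\pm JB$, with $B$ symmetric and anticommuting with $J$. By Lemma~\ref{lem:basic},
\[
\Delta_z\cK(T(z))=\tfrac12\E\big[\tr(BQBQ)+\tr(JBQJBQ)\big]=\E\tr(BQ_+BQ_+)\geq0 .
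\]
The mean of $\cK(T(z))$ over $\operatorname{Re}z$ is therefore a convex function of $\operatorname{Im}z$. It is bounded, hence nonincreasing. This gives $K(1,0)\geq K(\frac12,\frac12)$, that is, $\cD\leq\cW$. Equality for Gaussians is verified in Appendix~\ref{app}.\qed

\section{Large eigenvalues of the Hessian}\label{sec:eigen}

The eigenvalues of $Q_{22}(s,v)$ have natural size at most $1/v$, but no pointwise upper bound holds. The next estimate shows that the deficit pays for any substantial excess.

\begin{proposition}\label{prop:eigen}
For $0<u\leq\frac14$,
\[
\int_{5u/6}^u\EE\Big\|\Big(Q_{22}(1-u,v)-\frac6uI\Big)^+\Big\|^2\rmd v\ \lesssim\ \kappa^8\big(\alpha(u)+\beta(u)\big).
\]
\end{proposition}

We first record the stability of Cauchy's equation in Gaussian space.

\begin{lemma}\label{lem:Cauchy}
Let $G,G'$ be independent standard Gaussian vectors in $\R^n$. Let $A,B$ be $n\times n$ matrices with $AA^\top+BB^\top=I$ and $bI\preceq BB^\top\preceq\frac12I$, where $b>0$. Let $\psi,\psi',\psi''\in L^2(\gamma_I;\R^n)$, and let $\ell$ be the orthogonal projection of $\psi$ onto the affine maps. Then
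\[
\E|\psi(G)-\ell(G)|^2\leq b^{-1}\,\E\big|\psi(G)+\psi'(G')-\psi''(AG+BG')\big|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat each coordinate and each Wiener chaos of order $k\geq2$ separately. Let the components of $\psi$ and $\psi'$ in this chaos be represented isometrically by symmetric $k$-tensors $p$ and $p'$. The conditional expectation of their sum given $AG+BG'$ is represented by $A^{\otimes k}p+B^{\otimes k}p'$. If $b_1,\dots,b_k\in[b,\frac12]$ are eigenvalues of $BB^\top$, then
\[
\prod_j(1-b_j)+\prod_jb_j\leq(1-b_1)(1-b_2)+b_1b_2\leq1-b .
\]
Hence $(AA^\top)^{\otimes k}+(BB^\top)^{\otimes k}\preceq(1-b)I$, and $|A^{\otimes k}p+B^{\otimes k}p'|^2\leq(1-b)(|p|^2+|p'|^2)$. The squared distance of the sum from the functions of $AG+BG'$ is thus at least $b|p|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Put $\delta=\alpha(u)+\beta(u)$. We argue for each $\Phi^t$ and average the errors in $t$.

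\medskip\noindent
\textbf{Step 1 (a functional equation).}
Let $r=1/(2\kappa^2)$, and let $(A,B)$ be the first block row of $R_r^\top$. Then $AA^\top+BB^\top=I$ and $B^\top=\operatorname{Im}e^{ir\omega}$, so $\|B-r\Omega\|_{\mathrm{op}}\leq r^2\kappa^2/2=r/4$. Consequently,
\begin{equation}\label{eq:B}
\tfrac{9}{64}\kappa^{-4}I\preceq BB^\top\preceq\tfrac12I .
\end{equation}

We work on the path space at $(2u,2u)$, and write $Y_j=Y_j(u)$ and $\lambda=\sqrt{u/2}$. By (P2),
\[
Y_1=Z+\lambda G,\qquad Y_2=Z'+\lambda G',\qquad(Z,Z')=\tfrac12\big(Y_1(2u),Y_2(2u)\big),
\]
where $(G,G')$ is a standard Gaussian vector independent of $(Z,Z')$.

The vector $g_1(u,0)$ is a function $p(Y_1)$, and $g_2(2u,u)$ is a function $q(Z,Y_2)$. Since $2u\leq1-u$, (P1) gives
\[
\EE|g_1(u,u)-p(Y_1)|^2=\alpha(u),\qquad\EE|g_2(u,u)-q(Z,Y_2)|^2\leq\beta(u).
\]
By \eqref{eq:covariance}, passing from $\Phi^t$ to $\Phi^{t+r}$ at the point $(u,u)$ replaces $Y_1$ by $AY_1+BY_2$, and $g_1$ by $Ag_1+Bg_2$. Let $\tilde p$ be the function $p$ of $\Phi^{t+r}$. The mean in $t$ is translation invariant, so the first identity also applies to $\tilde p$. We conclude that
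\begin{equation}\label{eq:Cauchy}
\EE\big|Ap(Y_1)+Bq(Z,Y_2)-\tilde p(AY_1+BY_2)\big|^2\lesssim\delta .
\end{equation}

\medskip\noindent
\textbf{Step 2 ($g_2$ is almost affine).}
Condition on $(Z,Z')$ and apply Lemma~\ref{lem:Cauchy} to \eqref{eq:Cauchy}. By \eqref{eq:B}, there are a vector $p_0(Z)$ and a matrix $L_0(Z)$ with
\[
\EE|p(Y_1)-p_0(Z)-L_0(Z)G|^2\lesssim\kappa^4\delta .
\]
Set $\tilde Y=Y_2+\lambda B^{-1}AG$. Then
\[
AY_1+BY_2=AZ+B\tilde Y,\qquad G=\lambda^{-1}A^{-1}B(\tilde Y-Y_2).
\]
Substituting in \eqref{eq:Cauchy} and multiplying by $B^{-1}$, we find a vector $q_1(Z,\tilde Y)$ and a matrix $L_1(Z)$ such that
\begin{equation}\label{eq:affine0}
\EE\big|q(Z,Y_2)-q_1(Z,\tilde Y)-L_1(Z)Y_2\big|^2\lesssim\kappa^8\delta .
\end{equation}
This estimate depends only on the law of $(Z,Y_2,\tilde Y)$. The vector $\tilde Y-Y_2$ is a centred Gaussian independent of $(Z,Y_2)$, and its covariance is $\frac u2((B^\top B)^{-1}-I)\succeq\frac u2I$.

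We now move to the path space at $(1-u,u)$, on which $(Z,Y_2)=(\frac12Y_1(2u),Y_2(u))$ has the same law as before. By (P2), $\frac32Y_2(2u/3)-Y_2(u)$ is a centred Gaussian with covariance $\frac u2I$, independent of $(Z,Y_2)$. We can therefore realise $\tilde Y$ as $\frac32Y_2(2u/3)$ plus an independent Gaussian vector. Averaging $q_1$ over that vector does not increase the left-hand side of \eqref{eq:affine0}.

Write $\xi_v=g_2(1-u,v)$ and $\cG=\cG_{1-u,2u/3}$. By (P1), $\EE|\xi_u-q(Z,Y_2)|^2\leq\beta(u)$. Hence
\begin{equation}\label{eq:affine}
\EE\big|\xi_u-H-LY_2(u)\big|^2\lesssim\kappa^8\delta
\end{equation}
for some $\cG$-measurable vector $H$ and matrix $L$.

\medskip\noindent
\textbf{Step 3 (the slope is bounded).}
We may take $(H,L)$ to be the least-squares choice conditionally on $\cG$. Thus $L=\Cov(\xi_u,Y_2(u)\mid\cG)\,V^{-1}$, where $V$ is the conditional covariance matrix of $Y_2(u)$. The conditional density of $Y_2(u)$ has logarithmic gradient $\xi_u-\frac3u(Y_2(u)-Y_2(2u/3))$. Integration by parts gives $\Cov(\xi_u,Y_2(u)\mid\cG)=\frac3uV-I$. Therefore $L$ is symmetric and
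\[
L=\frac3uI-V^{-1}\preceq\frac3uI .
\]

For $2u/3\leq v\leq u$, the conditional expectation of the residual in \eqref{eq:affine} given $\cG_{1-u,v}$ is
\[
\xi_v-H-L\big(Y_2(v)+(u-v)\xi_v\big).
\]
By (P3), its differential is $[(I-(u-v)L)Q_{22}-L]\,\rmd W$. It\^o's isometry, applied conditionally on $\cG$, yields
\[
\int_{2u/3}^u\EE\big\|(I-(u-v)L)Q_{22}(1-u,v)-L\big\|^2\,\rmd v\lesssim\kappa^8\delta .
\]
For $v\geq5u/6$ we have $I-(u-v)L\succeq\frac12I$. The symmetric matrix $\Sigma_v=(I-(u-v)L)^{-1}L$ then satisfies $\Sigma_v\preceq\frac6uI$, and
\[
\big\|\big(Q_{22}-\tfrac6uI\big)^+\big\|\leq\|Q_{22}-\Sigma_v\|\leq2\big\|(I-(u-v)L)Q_{22}-L\big\| .
\]
The proposition follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{A virial inequality}
Let $\mathbf G(s,v)=\EE[g\otimes g]$. By Lemma~\ref{lem:basic}(iii), the matrix
\[
\Gamma=\Gamma(s,v)=\mathbf G(s,v)-\mathbf G(v,v)
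\]
is nonnegative on $\triangle$, and $\tr\Gamma_{22}\leq\beta(v)$. The next lemma is where the sign of the dispersion enters.

\begin{lemma}\label{lem:virial}
At every $(s,v)\in\triangle$ with $s-v\geq\frac12$,
\[
\EE\|Q_{22}\|^2+\frac12\tr\Gamma_{11}\leq\EE\tr(\Omega M\Omega\,Q_{22})+\kappa^2\,\EE\|Q_{12}\|^2+6\kappa^4\beta(v).
\]
\end{lemma}

\begin{proof}
Let $P_t=R_t\diag(I,0)R_t^\top$. Its first two derivatives at $t=0$ are
\[
P'=\begin{pmatrix}0&\Omega\\ \Omega&0\end{pmatrix},\qquad
P''=\begin{pmatrix}-2\Omega^2&[\Omega,\Omega']\\ [\Omega,\Omega']&2\Omega^2\end{pmatrix}.
\]
The second derivative of $t\mapsto\cK(vI+(s-v)P_t)$ has mean zero. By Lemma~\ref{lem:basic}(iii) and \eqref{eq:covariance}, this reads
\[
\tr\big(P''\mathbf G(s,v)\big)+(s-v)\,\EE\tr(P'QP'Q)=0 .
\]
Likewise, $\tr(P''\mathbf G(v,v))$ is the mean of the second derivative of $\tr(P_t\,\E_{vI}[g\otimes g])$, so it vanishes. Subtracting, we get
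\[
(s-v)\,\EE\big[\tr(\Omega Q_{11}\Omega Q_{22})+\tr\big((\Omega Q_{12})^2\big)\big]
=\tr(\Omega^2\Gamma_{11})-\tr(\Omega^2\Gamma_{22})-\tr([\Omega,\Omega']\Gamma_{12}).
\]
Since $\Gamma\succeq0$, the last trace is at most $2\kappa^2(\tr\Gamma_{11}\tr\Gamma_{22})^{1/2}$ in absolute value. The right-hand side is therefore at least $\frac12\tr\Gamma_{11}-3\kappa^4\beta(v)$.

To finish, divide by $s-v\in[\frac12,1]$ and write $Q_{11}=M-Q_{22}$. We have $\tr((\Omega Q_{12})^2)\leq\kappa^2\|Q_{12}\|^2$, and $\tr(\Omega Q_{22}\Omega Q_{22})\geq\|Q_{22}\|^2$ because $\Omega\succeq I$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Set $\tau=1/(600\kappa^2)$ and write $u'=(1-\tau)u$. We integrate Lemma~\ref{lem:virial} over the wedge
\[
\mathcal R=\{(1-u,v):0<u\leq\tfrac14,\ u'\leq v\leq u\}.
\]
It lies along the side $s+v=1$, where $\tr M$ is small. Since $M\succeq0$, on $\mathcal R$ we have
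\begin{equation}\label{eq:pointwise}
\begin{split}
\EE\|Q_{22}\|^2+\frac12\tr\Gamma_{11}\leq{}&\frac{6\kappa^2}u\,\EE\tr M+\kappa^2\,\EE\Big[\|M\|\,\big\|\big(Q_{22}-\tfrac6uI\big)^+\big\|\Big]\\
&+\kappa^2\,\EE\|Q_{12}\|^2+6\kappa^4\beta(v).
\end{split}
\end{equation}

For $0<u\leq\frac12$ put
\[
\chi(u)=\int_{u'}^u\EE\|Q_{22}(1-u,v)\|^2\,\rmd v,\qquad\eta(u)=\int_{u'}^u\EE\|Q_{12}(1-u,v)\|^2\,\rmd v .
\]
Proposition~\ref{prop:deficits} gives $\int_0^{1/2}\eta\leq\cD$. Moreover $\chi(u)=e_2(1-u,u)-e_2(1-u,u')$, and $0\leq e_2(s,v)-e_2(v,v)\leq\beta(v)$ on $\triangle$. By \eqref{eq:diagonal},
\begin{equation}\label{eq:chi}
-\beta(u')\leq\chi(u)-\tfrac12\big(m(u')-m(u)\big)\leq\beta(u).
\end{equation}

\medskip\noindent
\textbf{Step 1 (the left-hand side).}
On $\mathcal R$, by \eqref{eq:derivatives} and \eqref{eq:diagonal},
\[
\tr\Gamma_{11}\geq e_1(1-u,u)-\eta(u)-e_1(u,u)=m(u)-\mu(u)-\beta(u)-\eta(u).
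\]
Together with \eqref{eq:chi}, this shows that the integral of the left-hand side of \eqref{eq:pointwise} is at least
\[
\frac12\int_0^{1/4}\big(m(u')-m(u)\big)\,\rmd u+\frac\tau2\int_0^{1/4}u\,m(u)\,\rmd u-C\cD .
\]
Let $l=(1-\tau)/4\geq1/5$. Since $m$ is nonnegative and nonincreasing,
\[
\int_0^{1/4}\big(m(u')-m(u)\big)\,\rmd u=\frac\tau{1-\tau}\int_0^lm-\int_l^{1/4}m\geq\tau\int_0^l\big(m(u)-m(l)\big)\,\rmd u .
\]
For the same reason, $\int_0^{1/4}u\,m(u)\,\rmd u\geq\frac{l^2}2m(l)$ and $\int_0^lm\geq2l\int_0^{1/2}m=4l\,\cW$. Therefore
\begin{equation}\label{eq:LHS}
\iint_{\mathcal R}\Big(\EE\|Q_{22}\|^2+\frac12\tr\Gamma_{11}\Big)\geq\frac{\tau l}4\int_0^lm-C\cD\geq\frac\tau{25}\cW-C\cD .
\end{equation}

\medskip\noindent
\textbf{Step 2 (the size of $M$).}
Let $\psi=\mu+\eta+\chi$. By \eqref{eq:derivatives},
\begin{equation}\label{eq:trM}
\EE\tr M(1-u,v)\leq\psi(u)\qquad\text{for }u'\leq v\leq u\leq\tfrac12 .
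\end{equation}
By \eqref{eq:chi} and Proposition~\ref{prop:deficits},
\[
\int_0^{1/2}\psi\leq\frac{\tau}{2(1-\tau)}\int_0^{1/2}m+4\cD\leq2\tau\cW+4\cD .
\]
The section of $\mathcal R$ at a given $u$ has length $\tau u$. The first term on the right of \eqref{eq:pointwise} thus gains a second factor of $\tau$:
\begin{equation}\label{eq:RHS1}
\iint_{\mathcal R}\frac{6\kappa^2}u\,\EE\tr M\leq6\kappa^2\tau\,(2\tau\cW+4\cD)\leq\frac\tau{50}\cW+\cD .
\end{equation}

Next, $\partial_s\EE\tr M\leq-\EE\|Q_{11}\|^2$ and $\tr M\geq0$. For $v\leq\frac14$, \eqref{eq:trM} therefore gives
\[
\int_{1-v/(1-\tau)}^{1-v}\EE\|Q_{11}(s,v)\|^2\,\rmd s\leq\psi\Big(\frac v{1-\tau}\Big).
\]
Hence the integrals of $\EE\|Q_{11}\|^2$ and of $\EE\|Q_{22}\|^2$ over $\mathcal R$ are both at most $\int_0^{1/2}\psi$, and
\begin{equation}\label{eq:M2}
\iint_{\mathcal R}\EE\|M\|^2\lesssim\tau\cW+\cD .
\end{equation}

\medskip\noindent
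\textbf{Step 3 (conclusion).}
As $\tau\leq1/6$, Propositions~\ref{prop:eigen} and~\ref{prop:deficits} give
\[
\iint_{\mathcal R}\EE\big\|\big(Q_{22}-\tfrac6uI\big)^+\big\|^2\lesssim\kappa^8\cD .
\]
We use this, \eqref{eq:M2} and the Cauchy-Schwarz inequality on the second term on the right of \eqref{eq:pointwise}. The last two terms contribute $O(\kappa^4\cD)$. With \eqref{eq:LHS} and \eqref{eq:RHS1} we arrive at
\[
\tau\cW\lesssim\kappa^6(\tau\cW+\cD)^{1/2}\,\cD^{1/2}+\kappa^4\cD .
\]
Since $\cW$ is finite, it follows that $\tau\cW\lesssim\kappa^{12}\cD$. That is, $\cW\lesssim\kappa^{14}\cD$.\qed

\section{The inverse theorem}\label{sec:inverse}

By \eqref{eq:mainiso}, it suffices to prove Theorem~\ref{thm:inverse} with $\cW$ in place of $\cD$. We may again assume \eqref{eq:regular}. Indeed, the supremum in (i) is continuous in $f\in L^2$. For (ii), we apply the result with $\varepsilon/2$ to a sufficiently close approximant and keep the second components.

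\subsection{Conditioning on a coarse observation}
For $c\in\C^n$, let $\cN_c=\sum_j(\partial_{\zeta_j}-\bar c_j)^*(\partial_{\zeta_j}-\bar c_j)$ on Fock space. This is the conjugate of the number operator $\sum_kk\Pi_k$ by a time-frequency shift. For $\Psi$ in Fock space and $0<\theta<1$, completing the square gives
\[
\langle\Psi,\theta^{\cN_c}\Psi\rangle=e^{-(1-\theta)|c|^2}\int\big|\Psi\big((1-\theta)c+\sqrt\theta\,\zeta\big)\big|^2\,\rmd\gamma_{I/2}(\zeta).
\]
Put $\Psi_y(\zeta)=\Psi(y+\sqrt{2/3}\,\zeta)$ and $\cN'_c=\cN_{\sqrt{2/3}\,c}$. Adding the covariances of the Gaussian variables, we obtain
\begin{equation}\label{eq:split}
\langle\Phi,\Psi\rangle=\int\langle\Phi_y,\Psi_y\rangle\,\rmd\gamma_{I/6}(y),\qquad
\big\langle\Psi,(\tfrac23)^{\cN_c}\Psi\big\rangle=\int\langle\Psi_y,2^{-\cN'_c}\Psi_y\rangle\,\rmd\gamma_{I/6}(y).
\end{equation}
In this section $g$ and $M$ are evaluated at $T=I/6$. We have $\|\Phi_y\|^2=F_{I/6}(y)$. Differentiating this identity in $y$ gives
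\begin{equation}\label{eq:number}
\frac{\langle\Phi_y,\cN'_c\Phi_y\rangle}{\|\Phi_y\|^2}=\frac16\big(\tr M(y)+|g(y)-2c|^2\big).
\end{equation}
Thus $\Phi_y$ has mean degree $\frac16\tr M(y)$ around a centre determined by $g(y)$. The next lemma bounds both this degree and the number of centres.

\begin{lemma}\label{lem:centres}
Let $Y$ have law $\PP_{I/6}$, and define
\[
w(y)=\E\,2^{-|g(y)-g(Y)|^2/6},\qquad X(y)=\frac{\ln2}6\tr M(y)-\ln w(y)\geq0 .
\]
Then $\E X(Y)\leq8\cW$.
\end{lemma}

\begin{proof}
Let $(Y,Y')$ have density $F_{I/3}(y+y')$ with respect to $\gamma_{I/6}\otimes\gamma_{I/6}$. Both marginals are $\PP_{I/6}$, and the mutual information is
\[
\cK(I/3)-2\cK(I/6)=\int_0^{1/6}m-\frac12\int_0^{1/3}m\leq\cW .
\]
The vectors $g(Y)$ and $g(Y')$ are conditional expectations of $\nabla\ln F_{I/3}(Y+Y')$, each with mean square error $m(\frac16)-m(\frac13)$. Hence $\E|g(Y)-g(Y')|^2\leq4m(\frac16)$. Apply the Gibbs variational inequality to the conditional law of $Y'$ given $Y$. This gives
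\[
-\E\ln w(Y)\leq\cW+\frac{\ln2}6\cdot4m(\tfrac16).
\]
Finally, $\E\tr M(Y)=m(\frac16)\leq12\cW$, and $1+10\ln2<8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}
(i) By \eqref{eq:split}, \eqref{eq:number} and Jensen's inequality,
\[
\big\langle\Phi,(\tfrac23)^{\cN_c}\Phi\big\rangle\geq\E\,2^{-(\tr M(Y)+|g(Y)-2c|^2)/6}.
\]
Average this inequality over $2c$ distributed as $g(Y)$. The right-hand side becomes $\E e^{-X(Y)}$, which is at least $e^{-8\cW}$.

(ii) Let $\Lambda=72(1+\cW)/\varepsilon^2$, and call $y$ \emph{good} if $X(y)\leq\Lambda$. By Lemma~\ref{lem:centres}, the remaining points have $\PP_{I/6}$-measure at most $\varepsilon^2/9$.

If $y$ is good, then $\tr M(y)\leq9\Lambda$ and $w(y)\geq e^{-\Lambda}$. The ball of radius $3\sqrt{\Lambda+1}$ around $g(y)$ then contains $g(Y)$ with probability at least $e^{-\Lambda}-e^{-\Lambda-1}\geq e^{-\Lambda-1}$. Take a maximal disjoint family of these balls, with centres $2c_1,\dots,2c_L$. Then $L\leq e^{\Lambda+1}$, and each good $y$ has an index $j(y)$ with $|g(y)-2c_{j(y)}|^2\leq36(\Lambda+1)$. For $c=c_{j(y)}$, the quantity \eqref{eq:number} is at most $8(\Lambda+1)$.

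Set $k=72(\Lambda+1)/\varepsilon^2$. Let $\mathcal V$ be the sum of the spectral subspaces $\{\cN_{c_j}\leq k'\}$, with $k'$ to be chosen, and let $\Psi$ be a unit vector orthogonal to $\mathcal V$. Split the first integral in \eqref{eq:split} into three parts: the points that are not good, the component of $\Phi_y$ with $\cN'_{c_{j(y)}}>k$, and the rest. By the Cauchy-Schwarz and Markov inequalities,
\[
|\langle\Phi,\Psi\rangle|\leq\frac\varepsilon3+\frac\varepsilon3+\Big(2^k\sum_{j=1}^L\int\langle\Psi_y,2^{-\cN'_{c_j}}\Psi_y\rangle\,\rmd\gamma_{I/6}\Big)^{1/2}
\leq\frac{2\varepsilon}3+\Big(2^kL\,(\tfrac23)^{k'}\Big)^{1/2}.
\]
For $k'=Ck$ the right-hand side is at most $\varepsilon$. Hence $\Phi$ is within $\varepsilon$ of $\mathcal V$. This space consists of the Bargmann transforms of the sums $\sum_j\rho(z_j)(p_j\phi)$ with $\deg p_j\leq k'$, where $z_j$ is the phase-space point corresponding to $c_j$.\qed

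\section{Applications to Schr\"odinger equations}\label{sec:appl}

We revisit the four evolutions of \cite[Section~6]{GOT}. Throughout, $f\in\cS(\R^n)$ has $\|f\|_2=1$, the function $u$ solves \eqref{eq:Schro}, and $c$ is the absolute constant of Theorem~\ref{thm:main}.

\subsection{The free particle}
Here $a=|\xi|^2/2$.

\begin{proposition}
We have
\[
c\,\cW[f]\leq\int_\R h(|u(t,\cdot)|^2)\,\frac{\rmd t}{\pi(1+t^2)}-\frac n2(1+\ln2)\leq\cW[f].
\]
\end{proposition}

\begin{proof}
By the lens transform, $|u(t,\cdot)|^2$ is the dilation of $|\mathcal F_{\arctan t}f|^2$ by $\sqrt{1+t^2}$. The two entropies differ by $\frac n2\ln(1+t^2)$, whose integral against the Cauchy density is $n\ln2$. Now apply \eqref{eq:mainiso}.
\end{proof}

\subsection{The quantum harmonic oscillator}
The estimate for general data is \eqref{eq:mainiso}. For stationary states no average is needed, and we obtain the size of the deficit in \eqref{eq:Beckner} itself.

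\begin{proposition}
If $f=\Pi_kf$ for some $k$, then
\[
2c\,\cW[f]\leq h(|f|^2)+h(|\widehat f|^2)-n(1-\ln2)\leq2\cW[f].
\]
\end{proposition}

\begin{proof}
In this case $|\mathcal F_tf|=|f|$ for all $t$.
\end{proof}

\subsection{The uniform magnetic potential}
Let $a=\frac12|\xi-Bx|^2$, where $B$ is antisymmetric and orthogonal. This form is only semidefinite.

\begin{proposition}
We have
\[
c\,\cW[f]\leq\frac1\pi\int_0^\pi h(|u(t,\cdot)|^2)\,\rmd t-\frac n2(1-\ln2)\leq\cW[f].
\]
\end{proposition}

\begin{proof}
We have $a=\frac12(|x|^2+|\xi|^2)-Bx\cdot\xi$. The last term generates rotations of $\R^n$, which commute with the oscillator and preserve entropy. So $h(|u(t,\cdot)|^2)=h(|\mathcal F_tf|^2)$.
\end{proof}

\subsection{An oscillator with singular directions}
Write $x=(x',x'')\in\R^r\times\R^{n-r}$, and let the harmonic oscillator act on $x'$ only. The corrective term of \cite{GOT} is then $H_S[f]=h(p)$, where $p(x'')=\int|f(x',x'')|^2\,\rmd x'$. Let $V'f$ be obtained by applying $V_\phi$ in the variable $x'$, and set
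\[
\cW'[f]=h(|V'f|^2)-H_S[f]-r .
\]

\begin{proposition}
We have
\[
c\,\cW'[f]\leq\frac1\pi\int_0^\pi h(|u(t,\cdot)|^2)\,\rmd t-H_S[f]-\frac r2(1-\ln2)\leq\cW'[f].
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:mainiso} in dimension $r$ to $f(\cdot,x'')/\sqrt{p(x'')}$, and integrate against $p(x'')\,\rmd x''$. Both $|u(t,\cdot)|^2$ and $|V'f|^2$ have $x''$-marginal $p$, so the chain rule for entropy gives the claim.
\end{proof}

The corrected uncertainty principle of \cite{GOT} shows that the middle expression is nonnegative. The proposition determines its size.

\appendix
\section{Gaussians and combs}\label{app}

\noindent\textbf{Gaussians.}
Time-frequency shifts do not affect either deficit. Up to such a shift, a normalised Gaussian has Bargmann transform proportional to $e^{\frac12\Xi\zeta\cdot\zeta}$, with $\Xi$ complex symmetric and $\|\Xi\|_{\mathrm{op}}<1$. By \eqref{eq:Bargmann}, in the variable $2\sqrt\pi x$ the density $|f|^2$ has inverse covariance $(I+\Xi)^{-1}(I-\Xi\bar\Xi)(I+\bar\Xi)^{-1}$. The density $|V_\phi f|^2$ is proportional to $e^{\operatorname{Re}(\Xi\zeta\cdot\zeta)-|\zeta|^2}$. Hence
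\[
\cW[f]=-\tfrac12\ln\det(I-\Xi\bar\Xi),\qquad h(|f|^2)-h(\phi^2)=\cW[f]+\ln|\det(I+\Xi)| .
\]
The flow \eqref{eq:flow} replaces $\Xi$ by $\Xi_t=e^{it\omega^\top}\Xi e^{it\omega}$. Each term in the power series of $\tr\ln(I+\Xi_t)$ has only positive frequencies, so its mean vanishes. This proves $\cD_a[f]=\cW_a[f]$.

In Example~\ref{ex:indefinite}, $\Xi$ is real with eigenvalues $\pm\lambda$. The two formulae give $\cW[f]=-\ln(1-\lambda^2)$ and $h(|f|^2)=h(\phi^2)$.

\medskip\noindent\textbf{Combs.}
Let $b_\epsilon$ be the sum in Example~\ref{ex:comb}, with $0<\epsilon<1$. Poisson summation gives
\[
\widehat{b_\epsilon}(\xi)=e^{-\pi\epsilon^2\xi^2}\sum_{k\in\mathbb Z}e^{-\pi(\xi-k)^2/\epsilon^2}.
\]
The $L^1$, $L^2$ and $L^\infty$ norms of $b_\epsilon$ and $\widehat{b_\epsilon}$ are all comparable to $1$. By Jensen's inequality, $h(|f|^2)\leq2\ln\|f\|_1$ whenever $\|f\|_2=1$. The deficit of $f_\epsilon$ in \eqref{eq:Beckner} is therefore bounded.

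The integral of $b_\epsilon$ over any unit interval is at most $\epsilon$. If $\psi$ is a normalised Gaussian whose modulus has width $w$, it follows that
\[
|\langle f_\epsilon,\psi\rangle|\lesssim\min\big\{w^{1/2},\ \epsilon(1+w)w^{-1/2},\ w^{-1/2}\big\}\lesssim\sqrt\epsilon .
\]
In particular, $\cW_a[f_\epsilon]\geq\ln(1/\epsilon)-C$ for every positive definite $a$.

\end{document}
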